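\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Fac}{\mathfrak{F}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\SU}{\on{SU}}
\newcommand{\U}{\on{U}}
\newcommand{\curv}{\on{curv}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\tfrac12}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}

\title{The basic gerbe from a product of two cells}
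\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, finite-dimensional construction of the equivariant
basic gerbe, with its connection, over a compact, simply connected simple
Lie group $G$. The underlying submersion is the multiplication map
$V\times V\to G$, where $V$ is the domain of the principal logarithm.
Its fiber products are simply connected, so the whole gerbe is
determined by one explicit equivariant 2-form.
\end{abstract}
\maketitle

\section{Introduction}
Consider the conjugation action of a compact, simply connected simple
Lie group $G$ on itself. Classically, $H^3_G(G,\Z)\to H^3(G,\Z)$ is an
isomorphism of infinite cyclic groups, with generators represented by the
Cartan 3-form $\eta$ and its equivariant extension $\eta_G$. Meinrenken
\cite{me} constructed a finite-dimensional equivariant bundle gerbe with
connection whose equivariant 3-curvature is $\eta_G$, and determined
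which conjugacy classes it pre-quantizes. The purpose of this note is to
prove these results by a simpler method.

The known constructions of this \emph{basic gerbe} are mainly of two kinds.
Those of Brylinski \cite{br:lo} and Murray \cite{mu} use the path
fibration, and the equivariant one of Behrend--Xu--Zhang \cite{bxz},
recently completed by Ni--Qi \cite{nq}, uses the central extension of the
loop group. These are infinite-dimensional. In finite dimensions,
Brylinski \cite{br:ge} obtained the gerbe as a sheaf of groupoids, and
Gaw\c{e}dzki--Reis \cite{gr1} gave transition line bundles for $\SU(N)$.
For general $G$, Meinrenken takes one open set for each vertex of the
alcove, builds a gerbe on it from a central extension of a centralizer,
and glues. The most economical version of his argument that we know is due
to Gaw\c{e}dzki--Reis \cite{gr2}; see Krepski \cite{kr} for its equivariant
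form. It replaces the gluing theorem by direct formulas. It still needs
the centralizers attached to the faces of the alcove, their slices and
universal covers, two families of characters, and compatibility checks
on multiple overlaps. There is also a general existence theorem for
equivariant bundle gerbes \cite{tx}, which we will not use.

Our approach is easiest to see for $G=\SU(2)=S^3$. The logarithm
identifies $V=G\setminus\{-1\}$ with an open ball in the Lie algebra.
Although $V$ does not cover $G$, the map
$$\pi\colon X=V\times V\to G,\qquad (a,b)\mapsto ab$$
is an equivariant surjective submersion, with fiber
$S^3\setminus\{-1,-g\}$ over $g$. Since $X$ is a product of balls,
$\pi^*\eta_G$ has a primitive $B_G$. The $k$-fold fiber product $X^{[k]}$
is obtained from $G^{k+1}$ by removing a set of codimension three, so it is
connected and simply connected. Now take the line bundle $L\to X^{[2]}$
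pre-quantizing the difference of the two pull-backs of $B_G$. The gerbe
product exists because a flat line bundle over $X^{[3]}$ has a parallel
section. It is associative because $X^{[4]}$ is connected. Kostant's
formula supplies the group action.

This argument applies unchanged to every $G$, since the complement of the
domain $V$ of the principal logarithm always has codimension at least
three. One dimension count thus replaces the open cover, the central
extensions and all compatibility checks. Besides this count, we use only
the pre-quantization of 2-forms and the integrality of $\eta$. The latter
is classical, but we include a direct proof.

The individual ingredients are not new. Pre-quantizing a 2-form on a
fiber product is the idea of the path space construction
\cite{br:lo,mu}, and $X$ may be viewed as a space of once-broken
geodesics, as in Morse theory \cite{mi}. The dimension count is the one
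in the classical proof that $\pi_2(G)=0$; see \cite[Chapter V]{btd}. The
set $V$ is one member of the cover in \cite{me}, and the 2-forms that make up
$B_G$ come from \cite{amm,pw}. Mickelsson \cite{mic} has described the
gerbe using a primitive of $\exp^*\eta$ and the groupoid of pairs in $\g$
with equal exponentials; this is not a bundle gerbe, since $\exp$ is not
a submersion. What appears to be new is the choice of $X$, and the use of
the simple connectivity of its fiber products.

Section \ref{sec:gerbe} fixes conventions and gives a criterion for the
existence of an equivariant gerbe. In Section \ref{sec:basic} we apply it
to $V\times V$, and then write out the resulting line bundle, product and
action. Section \ref{sec:conj} treats conjugacy classes, and the
Appendix computes the periods of $\eta$.

\section{Equivariant gerbes with connections}\label{sec:gerbe}
Manifolds are finite-dimensional and second countable, line bundles are
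Hermitian, and connections are unitary. A space is \emph{1-connected} if
it is non-empty, connected and simply connected. In this section $G$ is
any compact 1-connected Lie group.

\subsection{Line bundles}
For a $G$-manifold $N$ and $\xi\in\g$, let $\xi_N$ be the vector field
with flow $\exp(-s\xi)$. We use the Cartan complex $\Om_G(N)$, with
differential $\dd_G=\dd-\iota(\xi_N)$. An invariant connection on an
equivariant line bundle has equivariant curvature
$$\curv_G(\nabla)(\xi)=\curv(\nabla)+\mathcal{L}_\xi-\nabla_{\xi_N},$$
where $\mathcal{L}_\xi$ is the infinitesimal action on sections. In
particular, \emph{if $\curv_G(\nabla)=0$, then all parallel sections are
invariant.} We recall the standard results of Weil and Kostant on
pre-quantization \cite{ko}.

\begin{lemma}\label{lem:wk}
Let $F$ be a closed 2-form on a manifold $N$.
\begin{enumerate}
\item[(a)] There is a line bundle with connection $(L,\nabla)$ such that
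$\curv(\nabla)=2\pi iF$ if and only if $F$ has integer periods.
\item[(b)] If $N$ is 1-connected, any two such bundles are related by a
parallel unitary isomorphism, unique up to a constant in $\U(1)$. In
particular, a flat line bundle over $N$ has a parallel unit section.
\item[(c)] If $G$ acts on $N$ and $F_G=F-\Psi$ is a closed equivariant
2-form, the operators $\mathcal{L}_\xi=\nabla_{\xi_N}-2\pi i\Psi(\xi)$
integrate to a $G$-action on $(L,\nabla)$, with
$\curv_G(\nabla)=2\pi iF_G$.
\end{enumerate}
\end{lemma}

\subsection{Bundle gerbes}
Our definitions are those of \cite{mu,me}. Given a surjective submersion
$\pi\colon X\to M$, let $X^{[k]}$ be the manifold of $k$-tuples of points
in a common fiber. Let $\partial_i\colon X^{[k+1]}\to X^{[k]}$ delete
$x_i$ from $(x_0,\ldots,x_k)$. We write $\delta=\sum(-1)^i\partial_i^*$ on
forms, and use the same symbol for the alternating tensor product of the
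pull-backs of a line bundle, a connection or a section. The bundle
$\delta\delta L$ is canonically trivial, and $\delta\delta\nabla$ is the
trivial connection.

A \emph{bundle gerbe} $(X,L,t)$ consists of a line bundle $L\to X^{[2]}$
and a unit section $t$ of $\delta L\to X^{[3]}$ with $\delta t=1$.
Equivalently, $t$ is an associative unitary product
$L_{x_0,x_1}\otimes L_{x_1,x_2}\to L_{x_0,x_2}$. A \emph{connection} on
the gerbe is a connection $\nabla$ on $L$ for which $t$ is parallel,
together with $B\in\Om^2(X)$ such that $\curv(\nabla)=2\pi i\,\delta B$.
The \emph{3-curvature} is the form $\eta$ on $M$ with $\pi^*\eta=\dd B$. It
represents the real image of the Dixmier--Douady class in $H^3(M,\Z)$.

The gerbe is \emph{equivariant} if $\pi$ is a $G$-map, $L$ is a
$G$-equivariant bundle and $t$ is invariant. For an \emph{equivariant
connection}, one requires $\nabla$ to be invariant and replaces $B$ by
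$B_G\in\Om^2_G(X)$ with $\curv_G(\nabla)=2\pi i\,\delta B_G$. The
\emph{equivariant 3-curvature} is then given by $\pi^*\eta_G=\dd_GB_G$.

\begin{proposition}\label{prop:crit}
Let $\pi\colon X\to M$ be an equivariant surjective submersion such that
$X$ is contractible and all $X^{[k]}$ are 1-connected. Suppose that
$B_G\in\Om^2_G(X)$ and $\eta_G\in\Om^3_G(M)$ satisfy
$\dd_GB_G=\pi^*\eta_G$, and that the 3-form part $\eta$ of $\eta_G$ has
integer periods. Then there is an equivariant bundle gerbe $(X,L,t)$ with
equivariant connection $(\nabla,B_G)$. It is unique up to a unique
isomorphism.
\end{proposition}

\begin{proof}
Let $B$ be the 2-form part of $B_G$. We have
$\dd_G\delta B_G=\delta\pi^*\eta_G=0$. Given a smooth integral 2-cycle $c$
in $X^{[2]}$, choose 3-chains $c_0,c_1$ in $X$ with boundaries
$(\partial_0)_*c$ and $(\partial_1)_*c$. Since
$\pi\partial_0=\pi\partial_1$, the chain $\pi_*(c_0-c_1)$ is a cycle, and
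$$\int_c\delta B=\int_{c_0-c_1}\dd B=\int_{\pi_*(c_0-c_1)}\eta\ \in\Z.$$
By Lemma \ref{lem:wk}(a),(c), there is an equivariant line bundle
$(L,\nabla)$ over $X^{[2]}$ with $\curv_G(\nabla)=2\pi i\,\delta B_G$.

The equivariant curvature of $\delta L$ is $2\pi i\,\delta\delta B_G=0$.
As $X^{[3]}$ is 1-connected, $\delta L$ has a parallel unit section $t$,
and this section is invariant. The function $\delta t$ on $X^{[4]}$ is
parallel, hence constant. To evaluate it, pick $x\in X$ and a unit vector
$e\in L_{x,x}$, and write $t(x,x,x)=\lambda\,e\otimes e^{-1}\otimes e$. Then
$\delta t(x,x,x,x)=\lambda\lambda^{-1}\lambda\lambda^{-1}=1$.

Given a second solution, Lemma \ref{lem:wk}(b) provides a parallel
isomorphism of the line bundles. It is equivariant, since the equivariant
curvatures agree. Rescaling it by a constant rescales the induced
isomorphism on $\delta L$ by the same constant, so exactly one choice
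matches the two sections $t$.
\end{proof}

\subsection{General position}
We say that a closed subset $Z\subset N$ has \emph{codimension $\ge r$} if
it lies in the image of a smooth map $f\colon S\to N$, where every
component of $S$ has dimension at most $\dim N-r$. This property is
preserved by finite unions. It is also preserved by taking pre-images under
submersions, as one sees by forming the fiber product with $S$.

\begin{lemma}\label{lem:gp}
If $N$ is 1-connected and $Z$ has codimension $\ge 2$, then $N\setminus Z$
is non-empty and connected. If $Z$ has codimension $\ge3$, then
$N\setminus Z$ is 1-connected.
\end{lemma}

\begin{proof}
A small homotopy makes any map from a disk of dimension less than $r$
transverse to $f$, hence disjoint from $Z$. If the boundary of the disk
starts in the open set $N\setminus Z$, it stays there during a
sufficiently small homotopy. Apply this to points, paths and 2-disks.
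\end{proof}

\section{The basic gerbe}\label{sec:basic}

\subsection{Notation}
From now on $G$ is also simple, of rank $d$. Fix a maximal torus $T$ with
Lie algebra $\lt$, and a closed Weyl chamber $\lt_+$. Roots are real: the
eigenvalue of $\ad_\xi$, $\xi\in\lt$, on the root space of $\beta$ is
$2\pi i\beta(\xi)$. Let $\alpha$ be the highest root. We normalize the
invariant inner product on $\g$ by $\check\alpha\cdot\check\alpha=2$, so
that $\alpha(\xi)=\check\alpha\cdot\xi$, and use it to regard the weight
lattice $\Lambda^*$ as a subset of $\lt$. Put
$$\Alc=\{\xi\in\lt_+:\alpha(\xi)\le1\},\qquad
\Fac=\{\xi\in\lt_+:\alpha(\xi)=1\}.$$
The exponential map induces a bijection from the alcove $\Alc$ to the set
of conjugacy classes \cite[Chapter V]{btd}.

\subsection{The principal logarithm}
Using the operator norm, define
$$D=\{\zeta\in\g:\|\ad_\zeta\|<2\pi\},\qquad V=\exp D,\qquad
Z=G\setminus V.$$
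The set $D$ is open, convex and invariant, and $D=-D$.

\begin{lemma}\label{lem:log}
The set $V$ is open, $\exp\colon D\to V$ is a diffeomorphism, and $Z$ has
codimension $\ge3$.
\end{lemma}

\begin{proof}
For $\zeta\in D$, the left-trivialized differential
$(1-e^{-\ad_\zeta})/\ad_\zeta$ of $\exp$ is invertible, so $\exp|_D$ is a
local diffeomorphism. For $\xi\in\lt_+$ we have
$\|\ad_\xi\|=2\pi\alpha(\xi)$. Hence
$$D=G.(\Alc\setminus\Fac),\qquad \partial D=G.\Fac,\qquad Z=G.\exp\Fac.$$

Let $P\subset\lt$ be the affine hyperplane $\alpha=1$, and $H$ the
centralizer of $\exp P$. The Lie algebra of $H$ contains $\lt$ and the real
root plane of $\pm\alpha$, so $\dim H\ge d+2$. The set $Z$ lies in the image
of
$$G/H\times P\to G,\qquad (hH,\xi)\mapsto h\exp(\xi)h^{-1},$$
whose domain has dimension at most $\dim G-(d+2)+(d-1)=\dim G-3$.

Finally, $\overline D$ is compact and $\exp(\partial D)=Z$. Thus the local
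diffeomorphism $\exp\colon D\to V$ is proper, hence a covering. Since $D$
is connected and $V$ is 1-connected by Lemma \ref{lem:gp}, it is a
diffeomorphism.
\end{proof}

We denote the inverse by $\log\colon V\to D$.

\subsection{The Cartan 3-form}
In terms of the Maurer--Cartan forms $\theta^L,\theta^R$, the closed forms
in question are
$$\eta=\tfrac1{12}\,\theta^L\cdot[\theta^L,\theta^L],\qquad
\eta_G(\xi)=\eta-\hh(\theta^L+\theta^R)\cdot\xi .$$
That they represent generators amounts to the following classical fact
(cf.\ \cite[Section 4.4]{ps}), which is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:per}
The group of periods of $\eta$ is $\Z$.
\end{lemma}

We need the pull-backs of $\eta_G$ under the exponential map and under
multiplication; both formulas are standard \cite{amm}. The radial homotopy
operator on $\g$ anticommutes with $\iota(\xi_\g)$, so it is also a
homotopy operator for $\dd_G$. Applied to $\exp^*\eta_G$, it gives
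\begin{equation}\label{eq:exp}
\exp^*\eta_G=\dd_G\varpi_G,\qquad
\varpi_G(\xi)|_\zeta=\varpi_\zeta-\zeta\cdot\xi,
\end{equation}
where
\begin{equation}\label{eq:varpi}
\begin{split}
\varpi_\zeta(v,w)
&=\hh\int_0^1\zeta\cdot\Big[\frac{1-e^{-s\ad_\zeta}}{\ad_\zeta}\,v,\
\frac{1-e^{-s\ad_\zeta}}{\ad_\zeta}\,w\Big]\,\dd s\\
&=v\cdot\frac{\ad_\zeta-\sinh\ad_\zeta}{\ad_\zeta^2}\,w .
\end{split}
\end{equation}
Next, let $a,b\colon G\times G\to G$ be the projections, and put
$l=a^*\theta^L$, $r=b^*\theta^R$. The equivariant Polyakov--Wiegmann
identity is
\begin{equation}\label{eq:pw}
(ab)^*\eta_G-a^*\eta_G-b^*\eta_G=-\hh\,\dd_G(l\cdot r).
\end{equation}
Indeed, both sides equal
$$\tfrac14\big(r\cdot[l,l]+l\cdot[r,r]\big)
-\hh\big(\Ad_{b^{-1}}l-l+\Ad_ar-r\big)\cdot\xi .$$
On the left, use $(ab)^*\theta^L=\Ad_{b^{-1}}(l+r)$ and
$(ab)^*\theta^R=\Ad_a(l+r)$. On the right, use $\dd l=-\hh[l,l]$ and
$\dd r=\hh[r,r]$, and note that the contractions of $l$ and $r$ with
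$\xi_{G\times G}$ are $\xi-\Ad_{a^{-1}}\xi$ and $\Ad_b\xi-\xi$.

\subsection{Construction of the gerbe}
Let $G$ act on $X=V\times V$ by simultaneous conjugation, and define
$$\pi(a,b)=ab,\qquad
B_G=(\log a)^*\varpi_G+(\log b)^*\varpi_G-\hh\,a^*\theta^L\cdot b^*\theta^R .$$

\begin{theorem}\label{th:main}
The map $\pi\colon X\to G$ is an equivariant surjective submersion. Up to
a unique isomorphism, there is exactly one equivariant bundle gerbe
$(X,L,t)$ with equivariant connection of the form $(\nabla,B_G)$. Its
equivariant 3-curvature is $\eta_G$, which represents a generator of
$H^3_G(G,\Z)$.
\end{theorem}

\begin{proof}
As a restriction of group multiplication to an invariant open set, $\pi$
is an equivariant submersion. Its fiber over $g$ is identified with
$G\setminus(Z\cup gZ^{-1})$, which is non-empty by Lemmas \ref{lem:log}
and \ref{lem:gp}. Likewise
$$X^{[k]}\cong\{(g,a_1,\ldots,a_k)\in G^{k+1}:\
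a_i\notin Z,\ a_i^{-1}g\notin Z\text{ for all }i\}$$
is the complement in $G^{k+1}$ of the pre-images of $Z$ under $2k$
submersions, so it is 1-connected by the same two lemmas. The manifold
$X\cong D\times D$ is contractible, and $\dd_GB_G=\pi^*\eta_G$ by
\eqref{eq:exp} and \eqref{eq:pw}. In view of Lemma \ref{lem:per},
Proposition \ref{prop:crit} applies.
\end{proof}

\begin{remark}
Over a simply connected base, a bundle gerbe on a finite-dimensional
\emph{fiber bundle} with connected fibers has torsion Dixmier--Douady class
\cite{ms2}. There is no conflict with this, because $\pi$ is not locally
trivial. For $\SU(2)$, the fiber over $1$ is contractible, while all other
fibers are homotopy equivalent to $S^2$.
\end{remark}

\subsection{Formulas for the line bundle}
Theorem \ref{th:main} specifies $L$ through its curvature. One can also
write down $L$, $t$, $\nabla$ and the action without making any choices.
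This description is not needed elsewhere in the paper.

For $x=(a,b)\in X$, put $x_s=(\exp(s\log a),\exp(s\log b))$, and let
$$W=\{(p,x)\in G\times X:\ p^{-1}\pi(x_s)\in V\text{ for }0\le s\le1\}.$$
The condition at $s=0$ says that $p\in V$. Sending $(p,x)$ to the pair
$\big((p,p^{-1}\pi(x)),x\big)$ therefore identifies $W$ with an invariant
open subset of $X^{[2]}$. The equivariant homotopy $R(s,p,x)=(p,x_s)$
retracts $W$ onto $V\times\{(1,1)\}$, so $W$ is contractible. The form
$\delta B_G$ pulls back to zero on this retract. Indeed, $B_G$ pulls back to
zero under $p\mapsto(p,p^{-1})$, because $\varpi_G$ is odd and
$\theta^L\cdot\theta^L=0$. Hence the invariant 1-form
$$A=\int_0^1\iota(\partial/\partial s)\,R^*\delta B\ \dd s\ \in\Om^1(W)$$
satisfies $\dd_GA=\delta B_G$. Let $W_x=\{p:(p,x)\in W\}$, and let $A_x$
be the pull-back of $A$ to this open subset of $G$.

\begin{proposition}
There are canonical identifications
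$$L_{x,x'}=\{f\in C^\infty(W_x\cap W_{x'},\C):\
\dd f=2\pi i\,(A_x-A_{x'})f\}.$$
The norm of $f$ is the constant $|f|$, the gerbe product is multiplication
of functions on their common domain, and $h\in G$ acts by
$(h.f)(p)=f(h^{-1}ph)$. On sections, viewed as functions of $(p,x,x')$, the
connection is $\dd+2\pi i\big(A(p,x')-A(p,x)\big)$.
\end{proposition}

\begin{proof}
The complement of $W_x$ is $\bigcup_s\pi(x_s)Z^{-1}$, which has codimension
$\ge2$. So finite intersections of the sets $W_x$ are non-empty and
connected, and a solution $f$ is determined by its value at one point.

By Lemma \ref{lem:wk}(b), $L|_W$ has a unit section $e$ with
$\nabla e=2\pi iA\,e$, unique up to a constant. It is invariant since
$\dd_GA=\delta B_G$. For $\ell\in L_{x,x'}$, use the gerbe product to define
$f_\ell$ by
$$e(p,x)\,\ell=f_\ell(p)\,e(p,x').$$
The product is parallel. Differentiating this equation therefore gives the
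formula for the connection and, in the $p$-directions, the differential
equation for $f_\ell$. The map $\ell\mapsto f_\ell$ is injective with target
of dimension at most one, hence bijective. The remaining claims hold
because the product is unitary, associative and equivariant.
\end{proof}

\section{Pre-quantization of conjugacy classes}\label{sec:conj}
A \emph{pseudo-line bundle with connection} for a gerbe with connection
over $M$ consists of a line bundle with connection $(E,\nabla^E)$ over $X$
and a parallel unit section $s$ of $\delta E^{-1}\otimes L$ with
$\delta s=t$. Its \emph{error 2-form} $\om\in\Om^2(M)$ is defined by
$\curv(\nabla^E)=2\pi i(B+\pi^*\om)$, so that $-\dd\om$ is the 3-curvature.
In the equivariant version, $(E,\nabla^E)$ is equivariant, $s$ is
invariant, and one uses $\curv_G$ and $B_G$. We need two general facts
\cite{mu,ms1}.
\begin{enumerate}
\item[(i)] A pseudo-line bundle with connection exists if the
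Dixmier--Douady class vanishes.
\item[(ii)] Tensoring with a line bundle over $M$ of curvature $2\pi iF$
adds $F$ to the error 2-form, and any two pseudo-line bundles with
connection are related in this way.
\end{enumerate}

Let $\Orb\subset\g$ be an adjoint orbit and $\Co=\exp\Orb$. These carry the
invariant 2-forms
$$\om_\Orb(\xi_\Orb,\xi'_\Orb)|_\zeta=\zeta\cdot[\xi,\xi'],\qquad
\om_\Co(\xi_\Co,\xi'_\Co)|_g=\hh\,\xi'\cdot(\Ad_g-\Ad_{g^{-1}})\xi .$$
Substituting $v=\ad_\zeta\xi$ and $w=\ad_\zeta\xi'$ in \eqref{eq:varpi} gives
\begin{equation}\label{eq:orb}
\varpi|_\Orb=\om_\Orb-\exp^*\om_\Co .
\end{equation}
The form $\om_\Orb-\zeta\cdot\xi$ is equivariantly closed, and
$\exp\colon\Orb\to\Co$ is a surjective submersion. Thus \eqref{eq:exp}
yields $\dd_G\om_\Co=-\eta_G|_\Co$. This equation determines $\om_\Co$,
including its sign, and is the one used in \cite{me}.

We prove the pre-quantization theorem of \cite{me} in a form that applies
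to any model of the basic gerbe. The argument for necessity follows
\cite{me}. For sufficiency, descent from $\Orb$ takes the place of central
extensions.

\begin{theorem}
Let $\G=(X,L,t)$ be any equivariant bundle gerbe with connection over $G$
whose equivariant 3-curvature is $\eta_G$. Let $m$ be a positive integer,
and $\Co=G.\exp(\mu/m)$ with $\mu\in m\Alc$. Then $\G^m|_\Co$ has a
pseudo-line bundle with connection and error 2-form $m\om_\Co$ if and only
if $\mu\in\Lambda^*$. Every such pseudo-line bundle can be made
equivariant, with equivariant error 2-form $m\om_\Co$.
\end{theorem}

\begin{proof}
Let $\Orb=G.(\mu/m)$, and write $q\colon\Orb\to\Co$ for the exponential
map. By (i), (ii) and the Poincar\'e lemma, the gerbe $\exp^*\G^m$ over
$\g$ has a pseudo-line bundle with error 2-form $-m\varpi$. Restrict it to
$\Orb$. By \eqref{eq:orb} and (ii), $q^*\G^m$ has a pseudo-line bundle
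$(E',s')$ with error 2-form $m\,q^*\om_\Co$ if and only if $m\om_\Orb$ has
integer periods. By the integrality criterion for coadjoint orbits
\cite{ko}, this holds exactly when $\mu\in\Lambda^*$. Necessity follows, and
for sufficiency we show that $(E',s')$ descends to $\Co$.

The fiber of $q$ over $g=\exp(\mu/m)$ is the quotient of stabilizers
$G_g/G_\mu$. Both groups contain $T$ and are connected; for $G_g$ this uses
that $G$ is simply connected \cite{bo}. Since the flag manifold $G_g/T$ is
1-connected, so is $G_g/G_\mu$. Put $Y=\pi^{-1}(\Co)$. Then $E'$ lives on
the total space of a fiber bundle $\tilde q\colon\Orb\times_\Co Y\to Y$ with
1-connected fibers. Its curvature is $2\pi i\,\tilde q^*F$, where
$F=m(B+\pi^*\om_\Co)$ is a closed form on $Y$.

Over a ball $U\subset Y$, write $F=\dd\beta$. Since $\tilde q^{-1}(U)$ is
1-connected, $E'$ has a unit frame there with connection form
$2\pi i\,\tilde q^*\beta$. The transition functions between these frames are
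constant along the fibers. Hence $E'=\tilde q^*E$ for a line bundle with
connection $E\to Y$. Now $s'$ is a parallel section of the pull-back of
$\delta E^{-1}\otimes L^m$ to $\Orb\times_\Co Y^{[2]}$. It is constant along
the fibers over $Y^{[2]}$, so it descends to a parallel section $s$ with
$\delta s=t^m$. The error 2-form of $(E,s)$ is $m\om_\Co$.

Finally, for any such $(E,s)$, apply Lemma \ref{lem:wk}(c) to $E$ and the
closed equivariant form $m(B_G+\pi^*\om_\Co)$. Then
$\delta E^{-1}\otimes L^m$ has zero equivariant curvature, so $s$ is
invariant.
\end{proof}

\begin{remark}
The quotient of two gerbes as in the theorem has zero 3-curvature. Since
$H^3(G,\Z)$ is torsion-free and $H^2(G,\R)=0$, (i) and (ii) give it a
pseudo-line bundle with zero error 2-form. The last step of the proof makes
this equivariant. Thus the gerbe of Theorem \ref{th:main} is stably
isomorphic to that of \cite{me}, compatibly with the actions and the
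connections.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:per}}\label{sec:app}
We use Lemma \ref{lem:log} and the identities \eqref{eq:exp} and
\eqref{eq:orb}, none of which involves gerbes. Since $V$ is contractible,
$H_3(G)\cong H_3(G,V)$ with integer coefficients. Under this isomorphism,
integration of $\eta$ becomes
$$I(c)=\int_c\eta-\int_{\partial c}\log^*\varpi .$$
We will find generators of $H_3(G,V)$ on which $I=\pm1$.

Let $K\cong\SU(2)$ be the subgroup associated to the root $\alpha$, and let
$\mu$ lie in the relative interior $\Fac^\circ$ of $\Fac$. The only roots
that are integral at $\mu$ are $\pm\alpha$. Hence the fixed space of
$\Ad_{\exp\mu}$ is $\lh=\ker\alpha\oplus\lk$, and
$$\lh^\perp\times\ker\alpha\times\lk\to G,\qquad
(u,\nu,\zeta)\mapsto\exp(u)\exp(\mu+\nu)\exp(\zeta)\exp(-u)$$
is a chart near the origin. Each $\zeta\in\lk$ is $K$-conjugate to
$-\epsilon\check\alpha$ for some $\epsilon\ge0$, and the image point is then
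conjugate to $\exp(\mu+\nu-\epsilon\check\alpha)$. So in this chart $Z$ is
given by $\zeta=0$. It follows that $Z^\circ=G.\exp\Fac^\circ$ is open in $Z$
and is a submanifold of $G$ of codimension three. For small $\epsilon>0$,
$$\Delta_\epsilon=\{\exp(\mu)\exp(\zeta):\ \zeta\in\lk,\
|\zeta|\le\epsilon|\check\alpha|\}$$
is a normal disk to $Z^\circ$, and
$\log(\partial\Delta_\epsilon)=K.(\mu-\epsilon\check\alpha)$.

The set $\Fac\setminus\Fac^\circ$ lies in finitely many hyperplanes of $P$,
so the count in Lemma \ref{lem:log} shows that $Z\setminus Z^\circ$ has
codimension $\ge4$. A 3-cycle in general position therefore meets $Z$ in
finitely many points of $Z^\circ$, transversally. Hence $H_3(G,V)$ is
generated by conjugates of the disks $\Delta_\epsilon$, for
$\mu\in\Fac^\circ$.

The number $I(\Delta_\epsilon)$ is independent of $\epsilon$ and unchanged
by conjugation. Let $\epsilon\to0$. As $\exp$ is constant on the 2-sphere
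$K.\mu$, equation \eqref{eq:orb} for $\Orb=G.\mu$ gives
$$I(\Delta_\epsilon)=\pm\int_{K.\mu}\varpi=\pm\int_{K.\mu}\om_\Orb
=\pm\,\mu\cdot\check\alpha=\pm1 .$$
For the third equality, pull $\om_\Orb$ back to $K$, where it becomes
$-\dd(\mu\cdot\theta^L)$, and apply Stokes' theorem to a hemisphere bounded
by the circle $\exp(s\check\alpha)$, $0\le s\le1$. \qed

\end{document}
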